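\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_N}
\newcommand{\out}{\mathrm{Out}(\mathbb{F}_N)}
\newcommand{\aut}{\mathrm{Aut}(\mathbb{F}_N)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ana}{\mathcal{A}_{na}}
\newcommand{\vol}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak attraction and Stallings graphs]{Weak attraction and the volume of Stallings graphs in $\out$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ and $\psi$ be pairwise independent, exponentially growing outer
automorphisms of a free group of rank at least $3$. Ghosh proved that for all
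large $m,n$ the group $\langle\psi^m,\phi^n\rangle$ is free of rank two, and
that its elements are hyperbolic and fully irreducible unless they are
conjugate to powers of the generators. We give a short proof. All three
conclusions follow from one inequality for the number of edges in a Stallings
graph, applied at the largest term of a periodic orbit. The filling and
geometricity hypotheses of the original theorem are not used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $\F$ of rank $N\geq 3$, with outer automorphism group $\out$.
An element of $\out$ is \emph{fully irreducible} if no nontrivial proper free
factor has a periodic conjugacy class under it. By the theorems of
Bestvina--Feighn \cite{BF92} and Brinkmann \cite{Br00}, it is
\emph{hyperbolic} exactly when no nontrivial element of $\F$ has a periodic
conjugacy class. Each property therefore forbids periodic orbits in a certain
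set of conjugacy classes of subgroups. We will rule out both kinds of orbit
with the same estimate.

Ghosh \cite{Gh16} showed how to obtain elements with both properties from two
exponentially growing automorphisms that need have neither. His hypothesis,
\emph{pairwise independence}, is recalled in Definition \ref{independent}. Its
main requirements are that each automorphism attracts the laminations of the
other, and that their nonattracting subgroup systems carry nothing in common.
The result we reprove is the following.

\medskip
\noindent\textbf{Theorem \ref{main}} (Ghosh)\textbf{.}
\textit{If $\phi,\psi\in\out$ are pairwise independent, then there is
$M\geq1$ such that for all $m,n\geq M$ the group
$G=\langle\psi^m,\phi^n\rangle$ is free of rank two, and each element of $G$
that is not conjugate in $G$ to a power of a generator is hyperbolic and fully
irreducible.}
\medskip

For hyperbolic, fully irreducible generators this is due to Kapovich and
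Lustig \cite{KL10}. The proof of the general case in \cite{Gh16}, like that of
the relative version in \cite{Gh18a}, extends the pingpong method of Handel and
Mosher \cite[Part IV]{HM}. It builds an attracting and a repelling lamination
for every word in the generators, shows that they are dual, and identifies
their nonattracting subgroup system. A limiting argument over a sequence of
counterexamples then shows that these laminations fill, and a train track
criterion gives full irreducibility. Freeness comes from a separate pingpong
lemma.

Our proof needs none of these steps. Let $\vol{K}$ be the number of edges in
the Stallings graph of a subgroup $K$. We show that
\begin{equation}\label{flare}
 \vol{\phi^{n}K}+\vol{\psi^{m}K}\ \geq\ 3\,\vol{K}
 \qquad\text{whenever } |m|,|n|\geq M,
\end{equation}
for every nontrivial $K$ that is cyclic or a proper free factor. If such a $K$
were periodic under an alternating word in $\phi$ and $\psi$, we could follow
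it around its orbit one syllable at a time, and \eqref{flare} would fail where
the volume is largest.

The reason for \eqref{flare} is that a large Stallings graph of bounded rank
consists mostly of long unbranched arcs. Each such arc is stretched by $\phi^n$
or by $\psi^m$ (Section \ref{sec:expanding}). The stretched images of different
arcs cannot overlap, since no edge of a tree lies on all three sides of a
triangle (Section \ref{sec:counting}).

Several of the ideas have earlier sources. Clay and Pettet \cite{CP10} treated
free factors and cyclic subgroups together by means of a volume, in their
theorem on two Dehn twists. Volumes of periodic free factors are also studied
in \cite{CMP}. For cyclic $K$, inequality \eqref{flare} is a form of Mosher's
three-out-of-four stretch lemma \cite{Mo97}, which was carried over to free
groups in \cite{BFH97} and derived from weak attraction theory in
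\cite{Gh18a,Gh18b,GG}. Applying compactness to long natural edges of Stallings
graphs goes back to \cite[Part IV]{HM}, and the proof of Proposition
\ref{cover} is adapted from the last step of the proof in \cite{Gh16}. What we
add is the counting argument of Lemma \ref{count}. It extends the stretch
inequality from conjugacy classes to free factors, and so replaces the
pingpong.

Besides the characterization of hyperbolicity above, the proof uses bounded
cancellation, basic properties of relative train tracks, and the weak
attraction theorem of Handel and Mosher. Each of these concerns a single
automorphism, and each is also an input to \cite{Gh16}. No result proved in
\cite{Gh16} is used.

\section{Preliminaries}

\subsection{Weak topology}
Fix a basis of $\F$, with rose $R$ and Cayley tree $T$. Let $\widetilde\B$ be
the space of unordered pairs of distinct points of $\partial\F$, and give
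$\B=\widetilde\B/\F$ the quotient topology. Elements of either space are called
\emph{lines}. The groups $\aut$ and $\out$ act by homeomorphisms on
$\widetilde\B$ and $\B$ respectively. We write $\Theta,\Phi,\Psi$ for
automorphisms representing $\theta,\phi,\psi\in\out$.

If $\Gamma$ is a marked graph, each line of $\widetilde\B$ is realized by a
bi-infinite geodesic in the universal cover $\widetilde\Gamma$. A
\emph{segment} is a finite edge path without backtracking. For a segment
$\sigma\subset\widetilde\Gamma$, let $\Nb(\sigma)$ be the set of lines that
contain $\sigma$. For each $\Gamma$ these sets form a basis of the topology of
$\widetilde\B$. The subscript $\#$ denotes the tightened image of a path.

\begin{lemma}[Bounded cancellation; \cite{Co87}, {\cite[Lemma 2.3.1]{BFH00}}]
\label{bcc}
Let $\tilde h$ be a lift of a homotopy equivalence $h:\Gamma\to\Gamma'$ of
marked graphs. There is $C$ such that for every segment $\alpha$ we have
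$\tilde h_\#\Nb(\alpha)\subset\Nb(\beta)$, where $\beta$ is
$\tilde h_\#(\alpha)$ with $C$ edges deleted from each end.
\end{lemma}

\subsection{Stallings graphs and subgroup systems}
Let $K\leq\F$ be nontrivial and finitely generated. Its minimal subtree
$T_K\subset T$ is the union of the lines with both endpoints in $\partial K$.
The finite graph $S_K=T_K/K$ is the \emph{Stallings graph} of $K$ \cite{St83},
and the \emph{volume} $\vol K\geq1$ is its number of edges. The volume depends
only on the conjugacy class $[K]$, so $\vol{\theta K}$ makes sense for
$\theta\in\out$. Since the immersion $S_K\to R$ determines $[K]$, only finitely
many conjugacy classes have volume below a given bound.

Cutting $S_K$ at its vertices of valence at least three divides it into
\emph{natural edges}. If $S_K$ is a circle, we cut it at any one vertex. By an
Euler characteristic count, there are at most $3N$ natural edges when $K$ has
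rank at most $N$.

A \emph{subgroup system} is a finite set of conjugacy classes of nontrivial
finitely generated subgroups. It \emph{carries} $\ell\in\B$ if some lift of
$\ell$ lies in $T_A$ for some $[A]$ in the system. Two systems are
\emph{mutually malnormal} if $A\cap A'=1$ whenever $[A]$ belongs to the first
and $[A']$ to the second.

\subsection{Attracting laminations and train track maps}
An \emph{attracting lamination} of $\theta\in\out$ is the closure in $\B$ of a
birecurrent line, called a \emph{generic leaf}, that has an attracting
neighborhood for some positive power of $\theta$ and is not the axis of a rank
one free factor \cite[\S3.1]{BFH00}. Attracting laminations $\Lambda^+$ of
$\theta$ and $\Lambda^-$ of $\theta^{-1}$ form a \emph{dual pair} if they have
the same free factor support. A line $\ell$ is \emph{attracted} to $\Lambda^+$
by $\theta$ if $\theta^n\ell$ converges to a generic leaf of $\Lambda^+$. An
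attracting lamination is said to be attracted if its generic leaves are.

Every $\theta$ is represented by a relative train track map
$f:\Gamma\to\Gamma$ \cite[Theorem 5.12]{BH92}. We need only the following two
facts about it.

\begin{lemma}\label{tt}
\begin{enumerate}
\item \textup{\cite[Lemma 3.1.10]{BFH00}} Let $\lambda$ be a generic leaf of an
attracting lamination of $\theta$. The highest stratum $H_r$ crossed by
$\lambda$ is exponentially growing, and $\lambda$ is $r$-legal.
\item \textup{\cite[Lemma 5.8]{BH92}} If $H_r$ is exponentially growing and
$\beta$ is an $r$-legal edge path, then $f_\#(\beta)$ is $r$-legal, and no edge
of $H_r$ is cancelled when $f(\beta)$ is tightened.
\end{enumerate}
\end{lemma}

\subsection{Weak attraction theorem}
To a dual pair $\Lambda^\pm$ for $\theta$, Handel and Mosher associate the
\emph{nonattracting subgroup system} $\Ana(\Lambda^\pm)$. The conjugacy classes
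it carries are exactly those not attracted to $\Lambda^+$
\cite[Part III, Theorem F]{HM}.

\begin{lemma}[{\cite[Part III, Theorem H(2)]{HM}}]\label{WAT}
Let $V^+,V^-\subset\B$ be neighborhoods of generic leaves of $\Lambda^+$ and
$\Lambda^-$. There is $p\geq1$ such that every $\ell\in\B$ lies in $V^-$, or
satisfies $\theta^p\ell\in V^+$, or is carried by $\Ana(\Lambda^\pm)$.
\end{lemma}

In \cite{HM} both $\theta$ and $\theta^{-1}$ are assumed rotationless. The
general case follows by passing to a power with this property \cite{FH11},
which changes neither $\Lambda^\pm$ nor $\Ana(\Lambda^\pm)$.

\section{Expanding lines}\label{sec:expanding}

The \emph{width} $w(U)$ of a nonempty set $U\subset\widetilde\B$ is the number
of edges of $T$ that lie on every line of $U$. It is invariant under $\F$, and
it can only increase when $U$ is replaced by a subset. For a segment
$\sigma\subset T$ and $\theta\in\out$ put
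\[ w_\theta(\sigma)=w\bigl(\Theta\,\Nb(\sigma)\bigr). \]
This is independent of the representative $\Theta$, and is unchanged when
$\sigma$ is translated. It measures the part of the image of $\sigma$ that no
extension of $\sigma$ can cancel, as the operator $f_{\#\#}$ of \cite{HM} does.

\begin{definition}
A line in $\widetilde\B$ is \emph{expanding} for $\theta$ if it has an open
neighborhood $U$ with $w(\Theta^nU)\to\infty$ as $n\to+\infty$. Equivalently,
it contains a segment $\sigma\subset T$ with $w_{\theta^n}(\sigma)\to\infty$.
\end{definition}

If $U$ has this property, then so do $\Theta^{\pm1}U$ and $gU$ for $g\in\F$.
Hence the expanding lines project to an open set $E(\theta)\subset\B$ with
$\theta E(\theta)=E(\theta)$. The next lemma is the usual critical length
argument; compare \cite[Lemma 4.2.2]{BFH00}.

\begin{lemma}\label{expand}
Let $\Lambda$ be an attracting lamination of $\theta$. Then $E(\theta)$
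contains the generic leaves of $\Lambda$, and every line attracted to $\Lambda$
by $\theta$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a generic leaf, take $f:\Gamma\to\Gamma$ and $H_r$ as in Lemma
\ref{tt}, and let $\tilde f$ be the lift corresponding to $\Theta$. Let $\mu>1$
be the Perron--Frobenius eigenvalue of $H_r$. Use a positive eigenvector to
give the edges of $H_r$ weights in $(0,1]$, and give all other edges weight
$0$. By Lemma \ref{tt}(2), the total weight $W$ satisfies
$W(\tilde f_\#\beta)=\mu W(\beta)$ for every $r$-legal segment $\beta$.

Let $C$ be the constant of Lemma \ref{bcc} for $f$, and put $c=2C/(\mu-1)$.
Since $\lambda$ is birecurrent, it crosses $H_r$ infinitely often. So a lift
$\tilde\lambda$ contains an $r$-legal segment $\beta_0$ with $W(\beta_0)>c$.
Define $\beta_{n+1}$ by deleting $C$ edges from each end of
$\tilde f_\#(\beta_n)$. Inductively, each $\beta_n$ is $r$-legal and
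\[ W(\beta_{n+1})-c\ \geq\ \mu W(\beta_n)-2C-c\ =\ \mu\,(W(\beta_n)-c)\ >\ 0. \]
Thus the length of $\beta_n$ tends to infinity, and
$\Theta^n\Nb(\beta_0)\subset\Nb(\beta_n)$ by Lemma \ref{bcc}.

A marking preserving homotopy equivalence $\Gamma\to R$ lifts to an equivariant
quasi-isometry $\widetilde\Gamma\to T$. Applying Lemma \ref{bcc} to this map
gives $w(\Nb(\beta_n))\to\infty$. Hence $\lambda\in E(\theta)$.

Finally, if $\theta^n\ell\to\lambda$, then some $\theta^n\ell$ lies in the open
set $E(\theta)$. By invariance so does $\ell$.
\end{proof}

\noindent\textbf{Standing assumptions.} For the rest of this section and the
next, $\phi,\psi\in\out$ are exponentially growing, with dual lamination pairs
$\Lambda^\pm_\phi$ and $\Lambda^\pm_\psi$, and the following hold.
\begin{itemize}
\item[(A)] For each sign $\epsilon$, both laminations $\Lambda^\pm_\psi$ are
attracted to $\Lambda^\epsilon_\phi$ by $\phi^\epsilon$, and both laminations
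$\Lambda^\pm_\phi$ are attracted to $\Lambda^\epsilon_\psi$ by $\psi^\epsilon$.
\item[(B)] $\Ana(\Lambda^\pm_\phi)$ and $\Ana(\Lambda^\pm_\psi)$ are mutually
malnormal.
\item[(C)] No nontrivial proper free factor has a conjugacy class that is
periodic under both $\phi$ and $\psi$.
\end{itemize}

\begin{proposition}\label{cover}
For all signs $\epsilon,\delta$ we have
$\B=E(\phi^\epsilon)\cup E(\psi^\delta)$.
\end{proposition}

\begin{proof}
The assumptions are unchanged when $\phi$ or $\psi$ is inverted, so take
$\epsilon=\delta=+$. Suppose that $\ell\notin E(\phi)\cup E(\psi)$. By Lemma
\ref{expand} and (A), the open set $V^+=E(\phi)$ contains the generic leaves of
$\Lambda^+_\phi$, and the open set $V^-=E(\psi)$ contains those of
$\Lambda^-_\phi$. Since $V^+$ is $\phi$-invariant, Lemma \ref{WAT} shows that
$\ell$ is carried by $\Ana(\Lambda^\pm_\phi)$. By symmetry it is also carried
by $\Ana(\Lambda^\pm_\psi)$.

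So a lift of $\ell$ lies in $T_A\cap T_{A'}$ for some
$[A]\in\Ana(\Lambda^\pm_\phi)$ and $[A']\in\Ana(\Lambda^\pm_\psi)$. As $S_A$
and $S_{A'}$ are finite, two distinct vertices of this lift have the same image
in $S_A$ and the same image in $S_{A'}$. The unique element of $\F$ taking one
to the other is a nontrivial element of $A\cap A'$. This contradicts (B).
\end{proof}

\begin{corollary}\label{uniform}
There are $L,M_0\geq1$ such that
$w_{\phi^n}(\sigma)+w_{\psi^m}(\sigma)\geq 6L$ for every segment
$\sigma\subset T$ of length $L$ and all integers $m,n$ with $|m|,|n|\geq M_0$.
\end{corollary}

\begin{proof}
Fix signs $\epsilon,\delta$. Call a segment $\sigma$ \emph{good} if
$w_{\phi^{\epsilon n}}(\sigma)\to\infty$ or
$w_{\psi^{\delta n}}(\sigma)\to\infty$ as $n\to+\infty$, and \emph{bad}
otherwise. Translates and subsegments of bad segments are bad. If there were
arbitrarily long bad segments, we could center them at one vertex and pass to a
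subsequence converging to a line with no good segment. This would contradict
Proposition \ref{cover}.

So there is an $L$ such that, for all four choices of signs, every segment of
length $L$ is good. There are only finitely many such segments up to
translation, and the existence of $M_0$ follows.
\end{proof}

\section{Counting argument for growth of volume}\label{sec:counting}

The following lemma holds for every outer automorphism, and has no error term.

\begin{lemma}\label{count}
Let $K\leq\F$ be nontrivial and finitely generated. Take $k$ edge paths in
$S_K$ whose interior vertices have valence two and which, taken together, cross
no edge more than once. Let $\sigma_1,\dots,\sigma_k\subset T_K$ be lifts of
these paths. Then for every $\theta\in\out$,
\[ \vol{\theta K}\ \geq\ \sum_{i=1}^k w_\theta(\sigma_i). \]
\end{lemma}

\begin{proof}
Consider the segments $g\sigma_i$ with $g\in K$ and $1\leq i\leq k$. Those with
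different indices $(g,i)$ have no edge in common. For each such segment
$\sigma$, let $I(\sigma)$ be the set of edges of $T$ that lie on every line of
$\Theta\Nb(\sigma)$. It has $w_\theta(\sigma)$ elements, and
$I(g\sigma)=\Theta(g)I(\sigma)$. Since $\sigma$ extends to a line with
endpoints in $\partial K$, whose image has endpoints in $\partial\Theta(K)$,
all edges of $I(\sigma)$ lie in $T_{\Theta(K)}$.

We claim that $I(\sigma)\cap I(\tau)=\emptyset$ for any two different segments
$\sigma,\tau$ of this family. Their interior vertices have valence two in
$T_K$, so the shortest path between them, possibly a point, joins an endpoint
of $\sigma$ to an endpoint of $\tau$. Hence there is a line $(x,y)$ in $T$ with
a vertex $v$ such that $\sigma\subset(x,v]$ and $\tau\subset[v,y)$. As $v$ has
valence $2N\geq3$ in $T$, there is a ray $[v,z)$ that meets this line only in
$v$. Then
\[ (x,y),\ (x,z)\in\Nb(\sigma)\qquad\text{and}\qquad (z,y)\in\Nb(\tau). \]
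An edge in $I(\sigma)\cap I(\tau)$ would therefore separate each two of the
three points $\Theta x,\Theta y,\Theta z\in\partial\F$. This is impossible,
because an edge of a tree has only two sides. The claim is proved.

Now suppose that $\Theta(g)e=e'$, where $g\in K$, $e\in I(\sigma_i)$ and
$e'\in I(\sigma_j)$. Then $e'\in I(g\sigma_i)\cap I(\sigma_j)$, so $i=j$ and
$g=1$ by the claim. Thus the disjoint union of
$I(\sigma_1),\dots,I(\sigma_k)$ injects into the set of edges of
$S_{\Theta(K)}$.
\end{proof}

\begin{proposition}\label{stretch}
There is $M\geq1$ such that
\[ \vol{\phi^nK}+\vol{\psi^mK}\ \geq\ 3\,\vol K \]
whenever $|m|,|n|\geq M$ and $K\neq1$ is a cyclic subgroup or a proper free
factor.
\end{proposition}

\begin{proof}
Take $L$ and $M_0$ from Corollary \ref{uniform}, and let $|m|,|n|\geq M_0$.

\smallskip
\noindent\textit{Step 1: $K$ has rank at most $N$ and $\vol K\geq6NL$.}
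Cut each of the at most $3N$ natural edges of $S_K$ into paths of length $L$,
discarding a remainder of length less than $L$. This gives
$k\geq\vol K/L-3N\geq\vol K/(2L)$ paths to which Lemma \ref{count} applies.
Using that lemma for both $\phi^n$ and $\psi^m$, we get
\[ \vol{\phi^nK}+\vol{\psi^mK}\ \geq\ \sum_{i=1}^k
 \bigl(w_{\phi^n}(\sigma_i)+w_{\psi^m}(\sigma_i)\bigr)
 \ \geq\ 6Lk\ \geq\ 3\,\vol K. \]

\smallskip
\noindent\textit{Step 2: $K=\langle c\rangle$ is cyclic.}
Replacing $c$ by $c^{6NL}$ multiplies all three volumes by $6NL$, so the
inequality follows from Step 1.

\smallskip
\noindent\textit{Step 3: $K$ is a proper free factor with $\vol K<6NL$.}
By (C), the class $[K]$ is not periodic under one of the two automorphisms, say
$\phi$. The classes $\phi^n[K]$, $n\in\mathbb Z$, are then distinct, so
$\vol{\phi^nK}\to\infty$ as $|n|\to\infty$. Only finitely many classes $[K]$
occur in this step, so a single $M\geq M_0$ works for all of them.
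\end{proof}

\section{Proof of main theorem}

\begin{definition}[\cite{Gh16}]\label{independent}
Exponentially growing elements $\phi,\psi\in\out$, with dual lamination pairs
$\Lambda^\pm_\phi$ and $\Lambda^\pm_\psi$, are \emph{pairwise independent} if
they satisfy (A), (B), (C) and the following further conditions.
\begin{itemize}
\item[(D)] They are not conjugate to powers of each other, and each preserves
its own two laminations.
\item[(E)] The four laminations together fill: no proper free factor system
carries them all.
\item[(F)] Both pairs are nongeometric, or else all lamination pairs of all
elements of $\langle\phi,\psi\rangle$ are geometric.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $\phi,\psi\in\out$ be pairwise independent, or more generally let them be
exponentially growing with dual lamination pairs satisfying \textup{(A)},
\textup{(B)} and \textup{(C)}. There is $M\geq1$ such that for all $m,n\geq M$
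the group $G=\langle\psi^m,\phi^n\rangle$ is free of rank two, and each element
of $G$ that is not conjugate in $G$ to a power of a generator is hyperbolic and
fully irreducible.
\end{theorem}

\begin{proof}
Take $M$ from Proposition \ref{stretch} and let $m,n\geq M$. Let $\pi$ be the
homomorphism from the free group on $a,b$ onto $G$ with $\pi(a)=\psi^m$ and
$\pi(b)=\phi^n$. Let $u$ be a word that is not conjugate to a power of $a$ or
of $b$. After conjugating $u$, we may write
\[ \xi=\pi(u)=s_{2k}\cdots s_2s_1,\qquad k\geq1, \]
where $s_j$ is a power of $\phi$ for odd $j$ and a power of $\psi$ for even
$j$, and all exponents have absolute value at least $M$. Extend the sequence
$(s_j)$ to all $j\in\mathbb Z$ with period $2k$.

Suppose that $K\neq1$ is cyclic or a proper free factor, and that
$\xi^p[K]=[K]$ for some $p\geq1$. Define $[K_j]$ for $j\in\mathbb Z$ by $K_0=K$
and $[K_j]=s_j[K_{j-1}]$. This sequence has period $2kp$, so we may choose $j$
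with $\vol{K_j}$ maximal. We have $[K_{j-1}]=s_j^{-1}[K_j]$ and
$[K_{j+1}]=s_{j+1}[K_j]$. One of $s_j^{-1},s_{j+1}$ is a power of $\phi$ and
the other is a power of $\psi$, so Proposition \ref{stretch} gives
\[ 3\,\vol{K_j}\ \leq\ \vol{K_{j-1}}+\vol{K_{j+1}}\ \leq\ 2\,\vol{K_j}. \]
This is impossible, since $\vol{K_j}\geq1$.

Thus $\xi$ has no periodic nontrivial proper free factor and no periodic
nontrivial conjugacy class. So it is fully irreducible and hyperbolic, and in
particular $\pi(u)\neq1$. Nontrivial powers of $a$ and $b$ also have nontrivial
images, because exponentially growing elements have infinite order. Hence $\pi$
is an isomorphism, and the theorem follows.
\end{proof}

\begin{remark}
One may assume (E) in place of (C). Indeed, suppose that a nontrivial free
factor $[K]$ is periodic under both $\phi$ and $\psi$. By (B), some conjugacy
class in $K$ is attracted to, say, $\Lambda^+_\phi$. The lines carried by $[K]$
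form a closed set, so $[K]$ carries $\Lambda^+_\phi$. By (A) it then carries
$\Lambda^\pm_\psi$, and hence also $\Lambda^-_\phi$. Now (E) forces $K=\F$.
\end{remark}

\section{Applications}

Since Theorem \ref{main} does not need (F), it applies directly to fully
irreducible generators, whether or not they are geometric. This gives the
theorem of Kapovich and Lustig \cite{KL10} and the mixed cases, which require
an additional duality argument in \cite{Gh16}.

We use the following standard facts about a fully irreducible element
\cite{BH92,BFH97,HM}. It has exactly one dual lamination pair. Each of its two
laminations is invariant, has all leaves dense, and has no periodic leaf. Its
nonattracting subgroup system is empty or equals $\{[\langle c\rangle]\}$ for a
periodic conjugacy class $[c]$.

\begin{corollary}
Let $\phi,\psi\in\out$ be fully irreducible. Suppose that the sets
$\{\Lambda^\pm_\phi\}$ and $\{\Lambda^\pm_\psi\}$ are disjoint, and that no
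nontrivial conjugacy class is periodic under both $\phi$ and $\psi$. Then for
all large $m,n$ the group $\langle\psi^m,\phi^n\rangle$ is free of rank two,
and its nontrivial elements are fully irreducible. They are also hyperbolic,
apart from the conjugates of powers of a generator that is not hyperbolic.
\end{corollary}

\begin{proof}
Conditions (B) and (C) are immediate. For (A), let $\lambda$ be a generic leaf
of $\Lambda\in\{\Lambda^\pm_\psi\}$. It is not periodic, so it is not carried
by $\Ana(\Lambda^\pm_\phi)$. Distinct laminations with all leaves dense are
disjoint, so $V^-=\B\setminus\Lambda$ is a neighborhood of $\Lambda^-_\phi$
that misses $\lambda$. Let $V^+$ be an attracting neighborhood of a generic
leaf of $\Lambda^+_\phi$. By Lemma \ref{WAT} some $\phi^p\lambda$ lies in
$V^+$, so $\lambda$ is attracted to $\Lambda^+_\phi$. The other cases of (A)
are symmetric.

Now apply Theorem \ref{main}, and note that full irreducibility and
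hyperbolicity pass to conjugates of nonzero powers.
\end{proof}

\end{document}
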